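\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[$\ell_1$ double-bubbles]{\bf A short proof of the $\ell_1$ double-bubble theorem\\ in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that two cuboids sharing a square face form the unique $\ell_1$ double bubble in three dimensions for volume ratios between $1/2$ and $2$. The proof does not use the solution of the planar problem and works in every dimension.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

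A double bubble is a pair of regions that encloses and separates two prescribed volumes with the least possible surface. For the Euclidean surface measure, the solution is bounded by three spherical caps. This was shown in \cite{Foisy} in the plane, in \cite{Hutchings} in space, and in \cite{Reichardt} in arbitrary dimension. If the surface is measured in the $\ell_1$-norm, a single bubble is a cube, and one expects double bubbles to be built from cuboids.

In this note we study the $\ell_1$ problem in $\R^n$, the case of main interest being $n=3$. We write $\mathcal L^n$ for the Lebesgue measure and $\mathcal H^{n-1}$ for the Hausdorff measure. The $\ell_1$-surface of a rectifiable set $F\subset\R^n$ with unit normal $\nu$ is
$$\ell_1(F)=\int_F\big(|\nu_1|+\dots+|\nu_n|\big)\dd\mathcal H^{n-1}.$$
A {\it configuration} is a pair $(A,B)$ of disjoint subsets of $\R^n$ of finite perimeter and finite measure. Sets that differ by a Lebesgue null set are identified. With $\partial^*$ denoting the reduced boundary \cite{AFP}, the energy of a configuration is
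$$E(A,B):=\ell_1(\partial^*A)+\ell_1(\partial^*B)-\ell_1(\partial^*A\cap\partial^*B).$$
Given $V_A,V_B>0$, the {\it double-bubble problem} is
\begin{equation}\label{eq:problem}
\min\big\{E(A,B)\,\colon\ (A,B)\ \text{a configuration},\ \mathcal L^n(A)=V_A,\ \mathcal L^n(B)=V_B\big\}.
\end{equation}
We prove the following.

\begin{theorem}[Characterization of the minimizer]\label{thm:main}
Let $n\ge2$ and $V_B/V_A\in[1/2,2]$, and set $L=(2(V_A+V_B)/3)^{1/n}$. Up to translations and axis-preserving isometries, the only minimizer of \eqref{eq:problem} is
$$A=\Big[-\frac{V_A}{L^{n-1}},0\Big]\times[0,L]^{n-1},\qquad B=\Big[0,\frac{V_B}{L^{n-1}}\Big]\times[0,L]^{n-1}.$$
Its energy is $3nL^{n-1}$. For $n=3$ this equals
$$9L^2=\bigg(3\Big(\frac23\Big)^{2/3}+4\Big(\frac32\Big)^{1/3}\bigg)(V_A+V_B)^{2/3}.$$
\end{theorem}

For $n=3$, the result was conjectured by {\sc Wecht, Barber, \& Tice} \cite{Wecht} and proved by {\sc Friedrich, G\'orny, \& Stefanelli} \cite{FGS3}. We know of no other proof for $n=3$, and of no earlier proof for $n\ge4$. The {\it planar case} is understood for all volume ratios, by the work of {\sc Morgan, French, \& Greenleaf} \cite{Morgan} and of {\sc Duncan, O'Dwyer, \& Procaccia} \cite{Duncan}. See \cite{FGS2} for sets of finite perimeter and weighted interfaces, and \cite{FGSlattice} for the square lattice.

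The proof in \cite{FGS3} slices a minimizer in a suitably chosen direction and inserts the exact minimal energy of each planar slice. This energy has three regimes, which leads to a long analysis of auxiliary functions. We keep the slicing, but replace the exact minimal energy by a logarithmic lower bound, see Proposition \ref{prop:bound}. The bound holds for all volumes, is sharp for the rescaled cuboids of Theorem \ref{thm:main}, and passes from one dimension to the next. It can therefore be proved by induction, starting from the real line. Neither the planar classification nor a choice of direction is needed, and the computations reduce to $\log x\le x-1$ and Bernoulli's inequality.

Two ingredients come from \cite{FGS3}. The slicing estimate \eqref{eq:slicing} is a variant of the slicing lemma there, and the two cases in the proof of Lemma \ref{lem:log} correspond to a case distinction made there. Induction over slices goes back at least to {\sc Loomis \& Whitney} \cite{LW}. For a single set, logarithmic forms of isoperimetry are familiar from entropy proofs of edge-isoperimetric inequalities, see \cite[Section 4.4]{BLM} and \cite{Diskin}. Our contribution is the two-set inequality \eqref{eq:bound}, together with Lemma \ref{lem:log}, which closes the induction.

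Section \ref{sec:main} derives Theorem \ref{thm:main} from two short lemmas, whose proofs occupy Section \ref{sec:aux}.

\section{Proof of the main result}\label{sec:main}

We state the lower bound in Subsection \ref{sec:notation} and the two lemmas in Subsection \ref{sec:statements}. In Subsection \ref{sec:proof} we prove the bound and obtain the theorem from its equality case.

\subsection{Notation and optimal lower bound}\label{sec:notation}

Write $P(G)=\ell_1(\partial^*G)$. If $(A,B)$ is a configuration, then $\partial^*(A\cup B)$ agrees up to an $\mathcal H^{n-1}$-null set with the symmetric difference of $\partial^*A$ and $\partial^*B$, see \cite[Theorem 16.3]{Maggi}. Hence
\begin{equation}\label{eq:three}
2E(A,B)=P(A)+P(B)+P(A\cup B).
\end{equation}
The pairs of volumes in Theorem \ref{thm:main} with $L=1$ form the segment
$$\Sigma:=\big\{(p,q)\in[1/2,1]^2\colon\ p+q=3/2\big\}.$$
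Choosing $p=\max\{a,1/2\}$, we see that
\begin{equation}\label{eq:dominate}
a,b\in[0,1],\quad a+b\le 3/2\quad\Longrightarrow\quad a\le p\ \text{ and }\ b\le q\ \text{ for some }(p,q)\in\Sigma.
\end{equation}
For $(p,q)\in\Sigma$ and $a,b\ge0$ we define the relative entropy
$$H_{p,q}(a,b):=a\log\frac ap+b\log\frac bq.$$
Here and below, a term $x\log(\cdot)$ is read as $0$ when $x=0$. We will use the inequality $\log z\le z-1$ in the form
\begin{equation}\label{eq:log}
x-x\log\frac xy\le y\qquad\text{for } x\ge0,\ y>0,\qquad\text{with equality only if } x=y.
\end{equation}

\begin{proposition}[Optimal lower bound]\label{prop:bound}
Let $n\ge1$, and let $(A,B)$ be a configuration in $\R^n$ with arbitrary volumes $V_A,V_B\ge0$. Then
\begin{equation}\label{eq:bound}
\tfrac12E(A,B)\ge n(V_A+V_B)-H_{p,q}(V_A,V_B)\qquad\text{for every }(p,q)\in\Sigma.
\end{equation}
\end{proposition}

If $(V_A,V_B)\in\Sigma$, the choice $(p,q)=(V_A,V_B)$ gives $E(A,B)\ge3n$, which is the value claimed in Theorem \ref{thm:main}. The other volumes are needed because the slices of a configuration can have any volume ratio.

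\subsection{Statements of auxiliary results}\label{sec:statements}

Let $n\ge2$ and fix a coordinate direction $i\in\{1,\dots,n\}$. For $G\subset\R^n$, we regard the slice $G_t=\{x\in G\colon x_i=t\}$ as a subset of $\R^{n-1}$. The first lemma is standard.

\begin{lemma}[Slicing lemma]\label{lem:slicing}
Let $G\subset\R^n$ have finite perimeter and finite measure, and set $g(t)=\mathcal L^{n-1}(G_t)$. Then $G_t$ has finite perimeter for a.e.\ $t$, and
$$P(G)\ge2\|g\|_{L^\infty}+\int_\R P(G_t)\dd t.$$
If equality holds and $g=c\chi_I$ a.e., with $c>0$ and $\mathcal L^1(I)>0$, then $I$ is an interval.
\end{lemma}

The second lemma bounds the entropy of all slices by a single linear function of their volumes.

\begin{lemma}[Linear bound on the entropy]\label{lem:log}
Let $m>0$, $m_A,m_B\in[0,m]$, and $S=m_A+m_B+m$. There exist $\alpha\ge m_A$ and $\beta\ge m_B$ with the following properties.
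\begin{itemize}
\item[(a)] $p\alpha+q\beta\le S/2$ for every $(p,q)\in\Sigma$.
\item[(b)] If $a\in[0,m_A]$, $b\in[0,m_B]$, and $a+b\le m$, then
$$H_{p',q'}(a,b)\le a\log\alpha+b\log\beta\qquad\text{for some }(p',q')\in\Sigma.$$
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the lower bound.

\begin{proof}[Proof of Proposition \ref{prop:bound}]
We may assume $V_A+V_B>0$, and we argue by induction on $n$.

{\bf Step 1.} Let $n=1$. A subset of $\R$ of positive finite measure has perimeter at least $2$. If both volumes are positive, then $E(A,B)\ge3$ by \eqref{eq:three}, while the right-hand side of \eqref{eq:bound} is at most $p+q=3/2$ by \eqref{eq:log}. If only one volume is positive, then $E(A,B)\ge2$, while the right-hand side is at most $\max\{p,q\}\le1$.

{\bf Step 2.} Let $n\ge2$. Fix any coordinate direction and set
\begin{gather*}
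a(t)=\mathcal L^{n-1}(A_t),\qquad b(t)=\mathcal L^{n-1}(B_t),\\
m_A=\|a\|_{L^\infty},\qquad m_B=\|b\|_{L^\infty},\qquad m=\|a+b\|_{L^\infty},\qquad S=m_A+m_B+m.
\end{gather*}
We apply Lemma \ref{lem:slicing} to $A$, $B$, and $A\cup B$, add the results, and use \eqref{eq:three}. This shows that $S$ is finite and
\begin{equation}\label{eq:slicing}
E(A,B)\ge S+\int_\R E(A_t,B_t)\dd t.
\end{equation}
Take $\alpha,\beta$ from Lemma \ref{lem:log}. The induction hypothesis holds for every point of $\Sigma$, so in each slice we may use the point $(p',q')$ given by Lemma \ref{lem:log}(b). Thus, for a.e.\ $t$,
\begin{equation}\label{eq:slice}
\tfrac12E(A_t,B_t)\ge(n-1)\big(a(t)+b(t)\big)-a(t)\log\alpha-b(t)\log\beta.
\end{equation}
Now let $(p,q)\in\Sigma$. Inserting \eqref{eq:slice} in \eqref{eq:slicing} and using Lemma \ref{lem:log}(a), we get
\begin{equation}\label{eq:chain}
\begin{aligned}
\tfrac12E(A,B)&\ge\tfrac12S+(n-1)(V_A+V_B)-V_A\log\alpha-V_B\log\beta\\
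&\ge(n-1)(V_A+V_B)+(p\alpha-V_A\log\alpha)+(q\beta-V_B\log\beta)\\
&\ge n(V_A+V_B)-H_{p,q}(V_A,V_B).
\end{aligned}
\end{equation}
The last line is \eqref{eq:log} with $(x,y)=(V_A,p\alpha)$ and $(x,y)=(V_B,q\beta)$. Note that $\alpha>0$ if $V_A>0$, and that for $V_A=0$ we only need $p\alpha\ge0$. The same applies to $\beta$ and $V_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By scaling we may assume $L=1$, so that $(V_A,V_B)\in\Sigma$. Proposition \ref{prop:bound} with $(p,q)=(V_A,V_B)$ gives $E\ge3n$ for all competitors. The cuboids in the statement have three faces of area $1$ orthogonal to the first axis, and their union has $2(n-1)$ further faces of area $3/2$. Their energy is therefore $3n$, and they are optimal.

To prove uniqueness, let $(A,B)$ be any minimizer. For each coordinate direction, equality then holds throughout \eqref{eq:chain} with $(p,q)=(V_A,V_B)$. Consequently, it holds in \eqref{eq:slice} for a.e.\ $t$, and in Lemma \ref{lem:slicing} for each of $A$, $B$, and $A\cup B$.

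{\bf Step 1.} We fix a direction and claim that
\begin{equation}\label{eq:values}
(a(t),b(t))\in\{(0,0),(1,0),(0,1)\}\cup\Sigma\qquad\text{for a.e. }t.
\end{equation}
Equality in the last line of \eqref{eq:chain} forces $\alpha=\beta=1$ by \eqref{eq:log}, and equality in the second line then gives $S=3$. Hence $m_A,m_B\le1$, and $m\le3/2$ because $m\le m_A+m_B$. Equality in \eqref{eq:slice} now reads $\frac12E(A_t,B_t)=(n-1)(a(t)+b(t))$. By Proposition \ref{prop:bound} in dimension $n-1$, we infer for a.e.\ $t$ that
$$H_{p',q'}(a(t),b(t))\ge0\qquad\text{for every }(p',q')\in\Sigma.$$
By \eqref{eq:dominate} we can choose $p'\ge a(t)$ and $q'\ge b(t)$. Both terms of $H_{p',q'}$ are then nonpositive, so both vanish. This means $a(t)\in\{0,p'\}$ and $b(t)\in\{0,q'\}$. If $b(t)=0$ we may take $p'=1$, and if $a(t)=0$ we may take $q'=1$. This proves \eqref{eq:values}.

{\bf Step 2.} We show that, in each direction, $a$ and $b$ vanish a.e.\ outside intervals $I_A$ and $I_B$, respectively, where either
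\begin{itemize}
\item[(i)] $I_A$ and $I_B$ coincide and have length $1$, or
\item[(ii)] $I_A$ and $I_B$ are adjacent and have lengths $V_A$ and $V_B$.
\end{itemize}
Let $I=\{t\colon(a(t),b(t))\in\Sigma\}$. If $I$ is null, then \eqref{eq:values} gives $a=\chi_{I_A}$ and $b=\chi_{I_B}$ for disjoint sets $I_A,I_B$ of measures $V_A,V_B$. By the equality case of Lemma \ref{lem:slicing}, the sets $I_A$, $I_B$, and $I_A\cup I_B$ are intervals. This is (ii).

If $I$ is not null, then $m=3/2$ and hence $m_A+m_B=3/2$. Therefore $(a,b)=(m_A,m_B)$ a.e.\ on $I$. Suppose that $(a,b)=(1,0)$ on a set of positive measure. Then $(m_A,m_B)=(1,1/2)$, so \eqref{eq:values} leaves only the values $(0,0)$, $(1,0)$, and $(1,1/2)$. Integrating, we get $V_A>2V_B$, a contradiction. The value $(0,1)$ is excluded in the same way. Thus $a=m_A\chi_I$ and $b=m_B\chi_I$. It follows that $\mathcal L^1(I)=1$, and $I$ is an interval by Lemma \ref{lem:slicing}. This is (i).

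{\bf Step 3.} Up to null sets, $A$ lies in the product of the $n$ intervals $I_A$, and $B$ lies in the product of the $n$ intervals $I_B$. Let $k$ be the number of directions of type (ii). If $k=0$, then $A\cup B$ lies in a unit cube, which is impossible since its volume is $3/2$. So $k\ge1$. The two products have volumes $V_A^k$ and $V_B^k$, whence $V_A\le V_A^k$ and $V_B\le V_B^k$. As $\min\{V_A,V_B\}<1$, this forces $k=1$. Then $A$ and $B$ have the same volumes as the products containing them, and so coincide with them. These products are the cuboids in the statement, up to a translation and an axis-preserving isometry.
\end{proof}

\section{Proofs of the auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:slicing}}

For $u\in L^1(\R^n)$, define the variation in direction $j$ by
$$\Var_j(u)=\sup\Big\{\int_{\R^n}u\,\partial_j\varphi\dd x\ \colon\ \varphi\in C^1_c(\R^n),\ |\varphi|\le1\Big\},$$
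and omit the index when $n=1$. We recall two classical facts. First, a set $G$ of finite measure has finite perimeter if and only if all $\Var_j(\chi_G)$ are finite, and then $P(G)=\sum_j\Var_j(\chi_G)$ by De Giorgi's structure theorem \cite[Section 3.5]{AFP}. Second, by \cite[Theorem 3.103]{AFP},
\begin{equation}\label{eq:lines}
\Var_j(u)=\int_{e_j^\perp}\Var\big(s\mapsto u(y+se_j)\big)\dd y.
\end{equation}

We may assume $i=n$. For $j<n$, formula \eqref{eq:lines} in $\R^n$ and in $\R^{n-1}$, together with Fubini's theorem, gives $\Var_j(\chi_G)=\int_\R\Var_j(\chi_{G_t})\dd t$. Hence a.e.\ slice has finite perimeter, and
$$P(G)=\Var_n(\chi_G)+\int_\R P(G_t)\dd t.$$
For $\varphi\in C^1_c(\R)$ with $|\varphi|\le1$, formula \eqref{eq:lines} also yields
$$\int_\R g\,\varphi'\dd t=\int_{\R^{n-1}}\int_\R\chi_G(y,t)\,\varphi'(t)\dd t\dd y\le\Var_n(\chi_G).$$
So $g$ has bounded variation. Being integrable, it has a good representative that tends to $0$ at $\pm\infty$. Therefore
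$$2\|g\|_{L^\infty}\le\Var(g)\le\Var_n(\chi_G),$$
which proves the inequality. If equality holds and $g=c\chi_I$, then $\Var(\chi_I)=2$. Since $I$ has finite measure, it is an interval.\qed

\subsection{Proof of Lemma \ref{lem:log}}

By symmetry we may assume $m_A\ge m_B$. Let $a,b$ be as in (b).

{\bf Case 1: $m_A\le S/3$.} Set $\alpha=\beta=S/3$. Then (a) holds with equality. Moreover, $a,b\le\alpha$ and $2(a+b)\le m_A+m_B+m=3\alpha$. Applying \eqref{eq:dominate} to $(a/\alpha,b/\alpha)$, we find $(p',q')\in\Sigma$ with $a/p'\le\alpha$ and $b/q'\le\beta$. This gives (b).

{\bf Case 2: $m_A>S/3$.} Set
$$\alpha=m_A,\qquad\beta=S-2m_A=m_B+(m-m_A).$$
Then $m_B\le\beta<\alpha$. Property (a) follows from
$$p\alpha+q\beta=p(\alpha-\beta)+\tfrac32\beta\le\alpha+\tfrac12\beta=\tfrac12S.$$
For (b), let $c=\min\{a,b\}$. Choose $(p',q')=(1,1/2)$ if $b\le a$, and $(p',q')=(1/2,1)$ otherwise. In both cases $H_{p',q'}(a,b)=a\log a+b\log b+c\log2$, so we have to show that
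\begin{equation}\label{eq:last}
a\log\frac\alpha a+b\log\frac\beta b\ge c\log2.
\end{equation}
The numbers $x=\alpha-a$ and $y=\beta-b$ are nonnegative, which settles the case $c=0$. They also satisfy
$$x+y=m_B+(m-a-b)\ge m_B\ge c.$$
If $c>0$, then $a/c\ge1$ and $b/c\ge1$, and Bernoulli's inequality gives
$$\Big(1+\frac xa\Big)^{a/c}\Big(1+\frac yb\Big)^{b/c}\ge\Big(1+\frac xc\Big)\Big(1+\frac yc\Big)\ge1+\frac{x+y}c\ge2.$$
Taking logarithms, we obtain \eqref{eq:last}.\qed

\end{document}
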